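\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{que}{Question}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lf}[1]{\langle #1\rangle}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Rigid cuspidal curves and a Belyi theorem for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every surface over $\Qb$ is dominated by a generic covering of the plane whose branch curve is irreducible, infinitesimally rigid, and has only nodes and ordinary cusps. We also prove that a complex surface has a birational model over $\Qb$ if and only if it is birational to a covering of the plane whose branch curve is infinitesimally rigid and has only nodes, cusps, tacnodes and ordinary triple points.
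\end{abstract}

\section*{Introduction}

\subsection{Background and motivation}

By Belyi's theorem \cite{Be}, the curves over $\Qb$ are exactly the coverings of $\PP^1$ with a rigid branch set. Kulikov and Shustin \cite{KS} expressed the hope that every function field of transcendence degree two over $\Qb$ has a model that covers $\PP^2$ with a rigid branch curve, and they constructed several series of rigid curves. The closest general result is due to Paranjape \cite{Pa}: every plane curve over $\Qb$ is \emph{contained} in a curve without non-trivial equisingular deformations. The added components are not part of the branch locus, and the singularities of the enlarged curve become arbitrarily complicated. The singularities in the infinite series of \cite{FZ} and \cite{KS} are unbounded as well.

The branch curves of classical geometry have only nodes and cusps, and for them rigidity is a much stronger demand. The rigid curves of this kind in \cite{KS} have degree at most four. Auxiliary components cannot be used, since components meeting in nodes move independently. Vakil \cite{Vak} showed that families of such curves have arbitrary singularities, but his theorem holds up to smooth parameters and gives no isolated orbits.

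We show that rigid curves with nodes and cusps nevertheless account for all surfaces over $\Qb$, up to domination. With two more types of singular points, they account for all of them up to birational equivalence.

Several ingredients are borrowed. Encoding algebraic numbers by lines goes back to von Staudt and Mn\"ev, and is used in \cite{Pa,Vak,EV}. Creating singular points by pulling a curve back along its tangent lines is the method of Hirano \cite{Hi}. Maps induced by multiplication on elliptic curves serve to bound ramification in \cite{BT} and in Buonerba's version of Belyi's theorem \cite{Bu}. The main difficulty here is that a rigid curve has no parameters left with which to avoid bad singularities. We replace general position by two arithmetic theorems: that of Hrushovski on graphs of Frobenius, and that of Raynaud on torsion points.

\subsection{Definitions and main results}

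Varieties are complex unless stated otherwise, and $\Qb\subset\C$.

\subsubsection{Infinitesimally rigid curves}

Let $\Theta$ be the tangent sheaf of $\PP^2$. For a reduced curve $C$, let $\Theta\lf C$ be the locally free sheaf of vector fields tangent to $C$, and put $\cN_C=\Theta/\Theta\lf C$. A section of $\cN_C$ is represented locally by vector fields. It is determined by their normal components along the smooth part of $C$.

\begin{df}
The curve $C$ is {\bf infinitesimally rigid} if every global section of $\cN_C$ comes from a global vector field. Equivalently, $H^1(\Theta\lf C)=0$.
\end{df}

If the singularities of $C$ are of types $A$, $D$, $E$, then $H^0(\cN_C)$ is the tangent space to the equisingular family of $C$. The definition then says that the projective orbit of $C$ is an open reduced subscheme of this family. Such an orbit contains a curve over $\Qb$. Hence every normal covering branched along $C$ can be defined over $\Qb$.

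This is the scheme-theoretic form of the rigidity considered in \cite{FZ,Pa}. The definition in \cite{KS} is global: it asks that the whole equisingular family consist of finitely many orbits. We make no claim about the other components of our families.

\subsubsection{Generic coverings}

A curve is {\bf cuspidal} if its singular points are nodes and ordinary cusps. A finite morphism from an irreducible normal surface onto $\PP^2$ is a {\bf generic covering} if its ramification curve maps birationally onto a cuspidal branch curve, and each of its germs is an isomorphism, a fold $(x^2,y)$, a Whitney cusp $(x^3+xy,y)$, or the projection of the cone $z^2=xy$ to the $(x,y)$-plane.

\subsubsection{Main results}

Let $X$ be a smooth projective surface over $\Qb$. We prove the following.
\begin{itemize}
\item Theorem \ref{cusp}: $X$ is dominated by a generic covering whose branch curve is irreducible and infinitesimally rigid.
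\item Corollary \ref{curves}: every curve over $\Qb$ is dominated by an infinitesimally rigid cuspidal plane curve.
\item Theorem \ref{bir}: a blow-up of $X$ has a finite morphism to $\PP^2$ whose branch curve is infinitesimally rigid and has only singularities $A_1,A_2,A_3,D_4$. This curve consists of six fixed lines and one further component.
\end{itemize}
Sections 1--3 prepare the two proofs. Two natural strengthenings are not settled here.

\begin{que}
Is $X$ birational to a covering branched along a rigid cuspidal curve? Can the seventh component in Theorem \ref{bir} be omitted, so that $X$ is birational to an \'etale covering of $M_{0,5}$ {\rm (}cf. \cite{Br}{\rm )}?
\end{que}

We use the following notation and elementary facts.
\begin{itemize}
\item $\Delta$ is the arrangement $z_0z_1z_2(z_0-z_1)(z_0-z_2)(z_1-z_2)=0$. The normal bundle of a line $l$ is $N_l\simeq\cO_l(1)$.
\item For a union of lines $\Lambda$, the image of $\Theta\lf\Lambda$ in $\cN_C$ is denoted by $\cN_{C|\Lambda}$.
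\item A curve $C$ is {\bf adapted} to $\Lambda$ if every common point is smooth on both, the intersection multiplicities are at most $2$, and every line of $\Lambda$ is tangent to $C$ in at least two points.
\item Under a finite morphism of smooth surfaces, a vector field tangent to the branch curve lifts to a regular vector field. It suffices to check this in codimension one.
\end{itemize}

\section{Rigid pairs}

We first need an infinitesimal variant of Paranjape's construction.

\begin{prop}\label{pair}
There are a smooth blow-up $S$ of $X$ and a nodal curve $D\subset S$, both over $\Qb$, such that $H^0(\Theta_S\lf D)=H^1(\Theta_S\lf D)=0$.
\end{prop}

{\bf Proof.} Take a generic covering $\rho:X\to\PP^2$ over $\Qb$ and affine coordinates $x,y$. By \cite{Ho}, the first order deformations of $(X,\rho)$ are classified by the sections of $\cN_\rho=\rho^*\Theta/\Theta_X$. This sheaf is supported on the ramification curve and has no sections with finite support. So we can choose general fold points $r_1,\dots,r_s$ over $\Qb$ such that a section vanishing at all of them is zero. Let $y=a_ix+b_i$ be the tangent to the branch curve at $\rho(r_i)$.

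Let $K\subset\Qb$ consist of $0,\pm1$, the numbers $a_i,b_i$, and all intermediate results of evaluating, by additions and multiplications, the integral minimal polynomial of each of these numbers at that number. Suppose that $\partial:K\to\C$ satisfies
\begin{equation}\label{der}
\partial(a+b)=\partial a+\partial b,\qquad \partial(ab)=a\,\partial b+b\,\partial a
\end{equation}
whenever the arguments lie in $K$. Since minimal polynomials have simple roots, $\partial$ vanishes on the $a_i,b_i$, and therefore on $K$.

Let $\cL$ consist of the line at infinity, the lines $y=a_ix+b_i$, and the lines
$$x=a,\qquad y=a,\qquad y=x+a,\qquad y=ax\qquad(a\in K).$$
Let $S\to X$ be the minimal blow-up on which the reduced preimage $D$ of $\cL$ is nodal. If $\eta\in H^0(\Theta_S\lf D)$, then $\eta(x)/x$ and $\eta(x)/(x-1)$ are regular, hence constant. Thus $\eta(x)=0$. Likewise $\eta(y)=0$, so $\eta=0$.

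A class $\xi\in H^1(\Theta_S\lf D)$ is a locally trivial deformation $(S_\eps,D_\eps)$ over $\C[\eps]$, $\eps^2=0$. Call a rational function on $S_\eps$ \emph{monomial} if it is locally a unit times a Laurent monomial in the equations of the branches of $D_\eps$. Two monomial extensions of the same function on $S$ differ by a constant factor.

\begin{lem}\label{pencil}
Let at least three lines of $\cL$ pass through a point, and let $u$ be the ratio of the equations of two of them. Then $u$ has a monomial extension $u_\eps$. For every further line $u=c$ of $\cL$, the function $u_\eps-c_\eps$ is monomial for some extension $c_\eps\in\C[\eps]$ of $c$.
\end{lem}

{\bf Proof.} As $D$ is nodal and contains three members of the pencil, $u:S\to\PP^1$ is a morphism. Let $\Sigma\subset\PP^1$ correspond to the lines of $\cL$ in the pencil, and put $k=|\Sigma|-2\ge1$. The differential of $u$ maps $\Theta_S\lf D$ to $u^*\Theta_{\PP^1}(-\Sigma)=u^*\cO(-k)$.

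A general fibre $\Phi$ of $u$ is the strict transform of a smooth ample curve on $X$. So it is connected, and $H^1(\cO_S)\to H^1(\cO_\Phi)$ is injective. The restriction sequence for $k$ general fibres now gives $H^1(S,u^*\cO(-k))=H^1(\PP^1,\cO(-k))$. Hence $du(\xi)$ is the pull-back of the class of a deformation $(\PP^1,\Sigma_\eps)$. This equality of classes means that $u$ extends to a morphism $S_\eps\to\PP^1$ under which the local equations of $\Sigma_\eps$ pull back to monomial functions. \proofend

Choose monomial extensions $x_\eps,y_\eps$ for which $x_\eps-1$ and $y_\eps-1$ are monomial too. By Lemma \ref{pencil}, the equation of every line of $\cL$ has a monomial extension that is a $\C[\eps]$-linear combination of $1,x_\eps,y_\eps$. Indeed, this holds for horizontal and vertical lines, and any other line $y=ax+b$ of $\cL$ is concurrent with $x=0$ and $y=b$. By the same lemma, concurrent lines have linearly dependent extensions.

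We obtain a deformation of $\cL$ that keeps all concurrences and fixes the lines $x=0,1$, $y=0,1$ and the line at infinity. It therefore fixes $y=x$. Consequently the four lines labelled by $a\in K$ deform to the four lines labelled by one element $a+\eps\,\partial a$. The concurrences at $(b,a+b)$ and $(b,ab)$ give \eqref{der}, so $\partial=0$. The line $y=a_ix+b_i$ passes through $(0,b_i)$ and is parallel to $y=a_ix$, so it does not move either.

The deformation $S_\eps$ blows down to a deformation $X_\eps$, and $(1:x_\eps:y_\eps)$ defines a deformation $\rho_\eps:X_\eps\to\PP^2$ of $\rho$. Near $r_i$, write $y_\eps-a_ix_\eps-b_i=h+\eps h'$. This function is monomial on $S_\eps$, so it vanishes at a $\C[\eps]$-point over $r_i$. Since $dh(r_i)=0$, we get $h'(r_i)=0$. Thus the section of $\cN_\rho$ defined by $\rho_\eps$ vanishes at every $r_i$, and $(X_\eps,\rho_\eps)$ is trivial.

Hence $(S_\eps,D_\eps)$ is a simultaneous resolution of the trivial deformation of the curve $\rho^{-1}(\cL)\subset X$. For an equisingular deformation of a reduced plane curve germ, the equimultiple sections through the centres of the minimal resolution are unique (\cite{Wa}, \cite[Proposition II.2.8]{GLS}). They are therefore the trivial sections, and $\xi=0$. \proofend

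\section{Generic coverings adapted to six lines}

Consider a family of coverings $f_t:S\to\PP^2$, $t\in T$, with ramification curves $R_t$ and branch curves $B_t$. For a tangent vector $\tau$ at $t$, let $\nu_\tau$ be the normal velocity of $B_t$. It equals the normal component of $\partial_\tau f$ along $R_t$.

\begin{prop}\label{family}
There is a family of generic coverings $f_t:S\to\PP^2$ over a smooth irreducible $\Qb$-variety $T$, with $B_t+\Delta$ equisingular, such that:
\begin{itemize}
\item[$(i)$] $R_t$ is ample, and $B_t$ is irreducible, is adapted to $\Delta$, and crosses each line of $\Delta$ transversally at some point;
\item[$(ii)$] $H^1(\Theta\lf{B_t}(-1))=0$;
\item[$(iii)$] the map $\tau\mapsto\nu_\tau$ is injective, and its image contains $H^0(\cN_{B_t|\Delta})$;
\item[$(iv)$] for at most six distinct points $r_a\in S$ and germs $\theta_a$ of $\Theta\lf\Delta$ at $f_t(r_a)$, there is a $\tau$ such that $\partial_\tau f$ and $\theta_a\circ f_t$ have the same $5$-jet at each $r_a$.
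\end{itemize}
\end{prop}

{\bf Proof.} Let $H$ run through the component of $\operatorname{Pic}S$ containing a high multiple of an ample class. We may assume that $H$ and $H(-D)$ have no higher cohomology and generate $10$-jets at any $20$ points, that $K_S+3H$ is ample, and that $H^1(\Theta_S\otimes H^{-1})=0$.

Consider the following data: the bundle $H$; twelve distinct points $P_{l,1},P_{l,2}$ of $S\setminus D$, two for each line $l$ of $\Delta$; and a triple $s=(s_0:s_1:s_2)$ of sections of $H$ such that $s_0$ vanishes on $D$ and $l(s)$ vanishes doubly at $P_{l,1},P_{l,2}$. These data form a projective bundle over a smooth irreducible base. The variety $T$ will be a dense open subset of it, and $f=(s_0:s_1:s_2)$.

The jets of $f$ at up to six points are independent and subject only to the stated local conditions. At a point of $D$ we have $f=(\delta a,b)$, where $\delta$ is an equation of $D$ and $a,b$ are arbitrary. At $P_{l,i}$ we have $f=(a,b)$ with $a\in\mathfrak m^2$. In both cases the first coordinate is an equation of the relevant line. The variations $\theta_a\circ f$ respect these conditions, which proves $(iv)$.

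Away from $D$ and the $P_{l,i}$ the jets are unrestricted. The usual dimension count shows that a general $f$ has no base points and satisfies the conditions for a generic covering over $\PP^2\setminus\Delta$. For each line $l$ of $\Delta$ we require in addition that:
\begin{itemize}
\item the curve $C_l=f^*l$ is nodal;
\item its normalization is simply ramified over $l$, and unramified at the branches of the nodes;
\item the nodes and ramification points have distinct images, all smooth on $\Delta$.
\end{itemize}
In the above local forms, each failure imposes more conditions on the jets than the points involved have parameters. So the requirements hold for general $f$. A node of $C_l$ is then a fold whose branch curve is simply tangent to $l$, and a ramification point is a fold whose branch curve is transversal to $l$. There are at least two nodes. There are also ramification points, since every component of $C_l$ has degree greater than one over $l$. The curve $R_t\in|K_S+3H|$ is smooth and ample, hence irreducible. This proves $(i)$, and we shrink $T$ to get equisingularity.

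Let a section of $\cN_{B_t|\Delta}$ be given by local fields $\theta_\alpha$ tangent to $\Delta$. The differences $\theta_\alpha-\theta_\beta$ lift to a cocycle in $\Theta_S\lf D$. By Proposition \ref{pair} this cocycle has the form $\eta_\alpha-\eta_\beta$. The maps
$$(\mathrm{id}+\eps\theta_\alpha)\circ f\circ(\mathrm{id}-\eps\eta_\alpha)$$
glue to a deformation of $f$ which sends $D$ into the line $z_0=0$ and keeps the nodes of the curves $C_l$. This is a tangent vector $\tau$ to $T$, and $\nu_\tau$ is the given section.

If $\nu_\tau=0$, the local form of a fold shows that $\partial_\tau f=df(\eta)$ for a vector field $\eta$ which is regular in codimension one, hence everywhere. It is tangent to $D$, so it is zero. The points $P_{l,i}$ are nodes of $C_l$, so they do not move, and $\tau=0$. This proves $(iii)$.

Finally, since $H^1(\Theta_S\otimes H^{-1})=0$, the same cocycle argument shows that a section of $\cN_{B_t}(-1)$ is the normal component of a section of $f^*(\Theta(-1))=\cO_S^3/H^{-1}$. As $H^1(S,H^{-1})=0$, the latter comes from $H^0(\Theta(-1))$. Together with $H^1(\Theta(-1))=0$, this gives $(ii)$. \proofend

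We fix this family and put $M=\dim T$.

\section{Latt\`es maps and pull-backs of curves}

We use the following result of Kaneko, Tokunaga and Yoshida (\cite{KTY}; see also \cite[\S5.1]{Du}). Let $E$ be the elliptic curve $y^2=x^3-x$. There is an abelian surface $A$ isogenous to $E\times E$, with an action of the reflection group $W=G(4,2,2)$ by group automorphisms, such that $A/W=\PP^2$ and the quotient map $\pi$ is branched exactly along $\Delta$, with index two. The group $W$ has order $16$ and contains $-1$, and its reflections have order two. A \emph{mirror} is a component of the fixed locus of a reflection.

Write $\wt C=\pi^{-1}(C)$ for a plane curve $C$. All tangent spaces of $A$ are identified with $\fa=\operatorname{Lie}A$. Thus a branch of a curve on $A$ has a \emph{direction} in $\PP(\fa)$. Critical points of the direction map are called \emph{inflection points}. On an irreducible ample curve the direction is not constant.

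Multiplication by $N$ on $A$ induces a map $g_N:\PP^2\to\PP^2$. It is \'etale over $\PP^2\setminus\Delta$, and its ramification indices along curves are at most two. If $N$ is large, every fibre of $[N]$ contains a point with trivial stabilizer, since only $O(N^2)$ of its $N^4$ points lie on mirrors. At the image of such a point, all branches of $g_N^{-1}(\Delta)$ are ramified.

If $N$ is odd, then $[N]$ preserves each mirror, because the component group of the fixed locus of a reflection is killed by $2$. In this case $g_N$ maps each line of $\Delta$ onto itself. It is \'etale at those points of the line whose images are smooth on $\Delta$.

\begin{lem}\label{irr}
There is an even integer $m$ with the following property. For $N$ prime to $m$ and $t\in T$, the curve $B'=g_N^{-1}(B_t)$ is adapted to $\Delta$ and crosses each line of $\Delta$ transversally at some point, and $\wt{B'}$ is irreducible.
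\end{lem}

{\bf Proof.} The first two assertions hold for every odd $N$ by the preceding remark. By Proposition \ref{family}$(i)$, the monodromy group of $\wt B_t\to B_t$ contains an inertia group of each line of $\Delta$. These groups generate $W$ normally, because $\PP^2$ is simply connected. In a finite $2$-group a normally generating set is generating. So $\wt B_t$ is irreducible.

Since $\wt B_t$ is ample, the first homology of its normalization has image of finite index in $H_1(A,\Z)$. The index does not depend on $t$, and we take $m$ to be twice the index. \proofend

\begin{lem}\label{pull}
Let $(\Lambda,g)$ be either $(\Delta,g_N)$ with $N$ large, or the coordinate triangle with the map $(z_0^2:z_1^2:z_2^2)$. Let $B$ be a cuspidal curve adapted to $\Lambda$ with $H^1(\Theta\lf B(-1))=0$. Then $B'=g^{-1}(B)$ is cuspidal and $H^1(\Theta\lf{B'}(-1))=0$. Moreover, every section of $\cN_{B'}$ is the sum of a global vector field and the lift of a section of $\cN_{B|\Lambda}$.
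\end{lem}

{\bf Proof.} Over a point of $B\cap\Lambda$, the germs of $g$ are $(x^e,y)$ with $e\le2$, and $B$ is $y=0$ or $x=y^2$. So the only new singularities are nodes. The same local forms show that $\cN_{B|\Lambda}$ consists of the sections of $\cN_B$ that vanish at the points of tangency. Let $Z_l$ be the set of these points on a line $l$ of $\Lambda$.

Let $d=\deg B$, and let $\mathcal J$ be the Jacobian ideal sheaf of $B$. The sequence
$$0\to\Theta\lf B\to\cO(1)^3\to\mathcal J(d)\to0$$
and the hypothesis show that the three partial derivatives span $H^0(\mathcal J(d-1))$. A non-zero form in $H^0(\mathcal J(d-2))$ would then divide all of them, which is impossible as $B$ is reduced. Hence $H^1(\Theta\lf B(j))=0$ for all $j<0$.

The bundles $g_*\cO(j)$ are sums of line bundles, because the polynomial ring is free over the subring generated by the components of $g$. All summands of $g_*\cO(-1)$ are negative, and so are all summands of $g_*\cO$ except one copy of $\cO$. Therefore
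\begin{equation}\label{push}
H^1\big((g^*\Theta\lf B)(-1)\big)=0,\qquad H^1(g^*\Theta\lf B)=H^1(\Theta\lf B).
\end{equation}

The differential of $g$ embeds $\Theta\lf{B'}$ in $g^*\Theta\lf B$, as one checks in codimension one. Both sheaves are locally free, so the cokernel $Q$ has no sections with finite support. Let $G$ run through the normalized components of the ramification curve of $g$, and let $l=g(G)$. Taking the component normal to $l$ gives a map
$$Q\longrightarrow\bigoplus_G\,(g|_G)^*N_l(-Z_l).$$
It is generically injective, hence injective. The summands have negative degree, because $|Z_l|\ge2$. Thus
\begin{equation}\label{inj}
H^1(\Theta\lf{B'}(j))\longrightarrow H^1\big((g^*\Theta\lf B)(j)\big)\quad\text{is injective for }j\le0 .
\end{equation}
The case $j=-1$ gives the required vanishing.

Now let $\nu'\in H^0(\cN_{B'})$ have local representatives $\theta'$. By \eqref{push} and $H^1(\Theta)=0$, there are a section $\nu\in H^0(\cN_B)$, with local representatives $\theta$, and a section $\gamma\in H^0(g^*\Theta)$ such that
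$$\gamma\equiv\theta\circ g-dg(\theta')\pmod{g^*\Theta\lf B}.$$
Let $a_l\in H^0(N_l)$ agree with $\nu$ at two chosen points of $Z_l$. On each $G$ over $l$, the normal component of $\gamma$ differs from $g^*a_l$ by a section of a negative line bundle, so the two are equal. It follows that $a_l$ agrees with $\nu$ on all of $Z_l$.

Over a singular point $x$ of $\Lambda$, choose a point where all branches of $g^{-1}(\Lambda)$ are ramified. The value of $\gamma$ there is a vector at $x$ with normal component $a_l(x)$ for every $l\ni x$. Take a global vector field with these values at the four triple points of $\Delta$, or at the three vertices of the triangle. Each line contains two of these points, so the normal component of the field along $l$ is $a_l$.

After subtracting this field from $\nu$, we have $\nu\in H^0(\cN_{B|\Lambda})$. The lift of $\nu$ and the section $\nu'$ have the same class in $H^1(g^*\Theta\lf B)$. By \eqref{inj}, they differ by a global vector field. \proofend

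\section{Rigid cuspidal curves}

\begin{thm}\label{cusp}
For every smooth projective surface $X$ over $\Qb$, there are a surjective morphism $Y\to X$ and a generic covering $Y\to\PP^2$ whose branch curve is irreducible, cuspidal and infinitesimally rigid. The degree of this curve can be taken arbitrarily large.
\end{thm}

The plan is to remove the $M$ parameters of $T$ by one line with $k=M+2$ tangencies, and to record this line by a further pull-back. Let $U$ be the variety of lines meeting $\Delta$ in six distinct points. For $\ell\in U$ the curve $\wt\ell$ is smooth and ample. Normal fields along plane curves and their lifts to $A$ will be denoted by the same letters. The lifts are odd under $-1\in W$.

\begin{prop}\label{line}
There are arbitrarily large $N$ prime to $m$ for which one can find $t\in T$ and $\ell\in U$ with the following properties.
\begin{itemize}
\item[$(a)$] The line $\ell$ meets $B'=g_N^{-1}(B_t)$ only at smooth points outside $\Delta$, and with multiplicity at most two.
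\item[$(b)$] It is tangent to $B'$ at distinct points $\pi(u_1),\dots,\pi(u_k)$, and the linear map
$$(\tau,\lambda)\longmapsto\big(\nu_\tau(Nu_j)-\lambda(u_j)\big)_{j=1}^k,\qquad \tau\in T_tT,\ \lambda\in H^0(N_\ell),$$
is injective. Its $j$-th entry lies in the quotient of $\fa$ by the common tangent line.
\end{itemize}
\end{prop}

{\bf Proof of Theorem \ref{cusp}.} Let $\Lambda$ be the triangle formed by $\ell$ and two lines of $\Delta$. Let $h$ be the squaring map branched along $\Lambda$, and put $B''=h^{-1}(B')$. The curve $B'$ is adapted to $\Lambda$ by Lemma \ref{irr} and Proposition \ref{line}. So Lemma \ref{pull} applies first to $(B_t,g_N)$ and then to $(B',h)$. In particular $B''$ is cuspidal. It is irreducible, because $B'$ is irreducible and crosses two sides of $\Lambda$ transversally, and the inertia groups of these sides generate the Galois group of $h$.

Up to a global vector field, a section of $\cN_{B''}$ is the lift of some $\nu'\in H^0(\cN_{B'|\Lambda})$. By Lemma \ref{pull} and Proposition \ref{family}$(iii)$, $\nu'$ is the sum of a global field $\theta$ and the lift of some $\nu_\tau$. Let $\lambda$ be the normal component of $\theta$ along $\ell$. Since $\nu'$ vanishes at the points of tangency,
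$$N^{-1}\nu_\tau(Nu_j)+\lambda(u_j)=0,\qquad j=1,\dots,k.$$
By $(b)$ we get $\tau=0$, so $\nu'$ is given by $\theta$. The normal component of $\theta$ along each side of $\Lambda$ then has two zeros, so $\theta$ is tangent to $\Lambda$. It therefore lifts under $h$ to a global field. This proves that $B''$ is infinitesimally rigid.

Let $Y\to\PP^2$ be the base change of $f_t$ by $g_N\circ h$. In each of the two base changes, a fold stays a fold, except at a ramification point over a tangency, where it becomes the cone $z^2=x^2-y^2$. The other germs do not change. Thus $Y$ is normal. It is connected by the theorem of Fulton and Hansen \cite{FH}, being the preimage of the diagonal under the finite map $S\times\PP^2\to\PP^2\times\PP^2$. So $Y$ is a generic covering with branch curve $B''$, and it maps onto $S$ and $X$. \proofend

{\bf Proof of Proposition \ref{line}.} We take $N=np^b$ and work modulo $p$, where multiplication by $p^b$ will be a Frobenius map. The conditions we need then follow from Zariski open conditions that do not depend on $b$.

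\smallskip
\emph{Step 1. A variety of intersection points.} For $n$ prime to $m$, let $Z$ be the variety of tuples $z=(t,\ell,u_1,\dots,u_k)$ such that:
\begin{itemize}
\item $t\in T$, $\ell\in U$, $u_j\in\wt\ell$, and the points $\pi(u_j)$ are distinct;
\item $w_j=nu_j$ is a smooth point of $\wt B_t$ outside the mirrors;
\item the direction $\varphi_j(z)$ of $\wt\ell$ at $u_j$ differs from the direction $\psi_j(z)$ of $\wt B_t$ at $w_j$.
\end{itemize}
It is \'etale over $T\times U$, which has dimension $k$. We have two maps $\varphi,\psi:Z\to\PP(\fa)^k$.

If $Z$ is non-empty, it is irreducible. To see this, fix $t$. The monodromy of the line sections of the irreducible curve $g_n^{-1}(B_t)$ is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. So the tuples $(\ell,\pi(u_1),\dots,\pi(u_k))$ form an irreducible variety, and the fibre $Z_t$ is a $W^k$-covering of it. Let $\ell$ make a small loop near a general line through a transversal point of $g_n^{-1}(B_t)\cap\Delta$, with $\pi(u_j)$ turning around that point. The monodromy is an inertia element in the $j$-th factor and is trivial in the others. Such elements generate the $2$-group $W^k$ normally, hence generate it.

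\smallskip
\emph{Step 2. For large $n$, the maps $\varphi$ and $\psi$ are dominant, and $\tau\mapsto(\nu_\tau(w_j))_j$ is injective for general $z$.}
Fix $(t,\ell)$. Consider pairs $(w,u)\in\wt B_t\times\wt\ell$ of smooth non-inflection points outside the mirrors, with different directions. Let $V_\tau(w)\in\fa$ be the velocity of $w$ when the curve moves by $\tau$ and the point moves so as to keep its direction. Define $V_\lambda(u)$ in the same way. Introduce two linear forms in $(\tau,\lambda)$:
$$\alpha_{w,u}=\nu_\tau(w)-V_\lambda(u)\in\fa/T_w\wt B_t,\qquad
\beta_{w,u}=V_\tau(w)-\lambda(u)\in\fa/T_u\wt\ell .$$
At a point of $Z$, the velocity $\dot u_j$ is determined by two conditions: $\dot u_j$ has normal component $\lambda(u_j)$, and $n\dot u_j$ has normal component $\nu_\tau(w_j)$. Hence $d\varphi_j(\tau,\lambda)=0$ if and only if $\alpha_{w_j,u_j}(\tau,n\lambda)=0$. Similarly, $d\psi_j(\tau,\lambda)=0$ if and only if $\beta_{w_j,u_j}(\tau,n\lambda)=0$.

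Suppose that all the forms $\alpha_{w,u}$ vanish on $(\tau,\lambda)$. Then $V_\lambda(u)-V_\lambda(u')$ is tangent to $\wt B_t$ everywhere, so $V_\lambda$ is constant. It is odd, hence zero. Thus $\lambda=0$, then $\nu_\tau=0$, and $\tau=0$. The same argument applies to the forms $\beta_{w,u}$. So there are non-empty analytic open sets $O_1,\dots,O_k$ of pairs such that, for any $(w_j,u_j)\in O_j$, both systems of $k$ forms are independent, $\tau\mapsto(\nu_\tau(w_j))_j$ is injective, and the $\pi(u_j)$ are distinct. These sets do not depend on $n$.

It remains to show that every open set $O'\times O''$ of pairs contains a pair with $w=nu$ once $n$ is large. A complex line in $\fa$ has dense image in $A$ unless it lies in a rational real hyperplane, and only countably many lines do. So we can parametrize a part of $O''$ by $u(\zeta)$ with $\C u'(0)$ dense in $A$. Any infinite sequence of integers $n$ has a subsequence along which $nu(0)$ tends to some $a\in A$. Then $nu(\zeta/n)\to a+\zeta u'(0)$ uniformly on compact sets. The limit is a dense leaf transversal to $O'$, so it crosses $O'$. This crossing persists for large $n$ in the subsequence, which proves the claim.

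\smallskip
\emph{Step 3. A correspondence.} For large $n$, a general pair $(t,\ell)$ also satisfies:
\begin{itemize}
\item[$(*)$] if $u\in\wt\ell$ and $nu\in\wt B_t$, then $u$ is not an inflection point of $\wt\ell$, and $nu$ is a smooth point of $\wt B_t$ outside the mirrors.
\end{itemize}
The second requirement says that $\ell$ avoids a finite set. For the first, consider the components of the variety of pairs ($\ell$, inflection point of $\wt\ell$) that dominate $U$. Each is a surface, and its image in $A$ is dense either in $A$ or in a curve. The irreducible curve $[n]^{-1}\wt B_t$ has class $n^2[\wt B_t]$, so it is none of these finitely many curves when $n$ is large. We now fix $n$.

Take general points $z=(t,\ell,u_j)$ and $z'=(t',\ell',u_j')$ with $\varphi(z)=\psi(z')$, which is possible by Step 2. Consider the square matrix of the map
\begin{equation}\label{det}
(\tau,\lambda)\longmapsto\big(\nu_\tau(nu'_j)-\lambda(u_j)\big)_j,\qquad\tau\in T_{t'}T,\ \lambda\in H^0(N_\ell).
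\end{equation}
Its $M$ columns belonging to $\tau$ are independent. All $2\times2$ minors of the other two columns are non-zero, since a non-zero section of $N_\ell$ has only one zero.

Replace $u_j$ by $e_ju_j$, where $e_j=\pm1$. This is an automorphism of $Z$ preserving $\varphi$, and it multiplies $\lambda(u_j)$ by $e_j$. By Laplace expansion the determinant becomes $\sum_{i<j}c_{ij}e_ie_j$, where not all $c_{ij}$ vanish. So it is non-zero for some choice of signs.

We conclude that there is an irreducible locally closed $C\subset Z\times Z$, dominating both factors, on which $\varphi(z)=\psi(z')$, the map $\varphi$ is \'etale at $z$, the map \eqref{det} is invertible, and $(t',\ell')$ satisfies $(*)$.

\smallskip
\emph{Step 4. A solution in characteristic $p$.} Spread out all these objects over a localization of the ring of integers of a number field. Reduce them at a place over a large prime $p\equiv3\pmod4$, so that all the listed properties persist. The curve $E$ has supersingular reduction. Hence, for a suitable finite field $\F_q$ over which everything is defined, the $q$-Frobenius of $A$ is multiplication by a power of $p$.

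Hrushovski's theorem \cite[Theorem 0.1]{Var} says the following. If $Z$ is a geometrically irreducible variety over $\F_q$, and an irreducible variety $C\to Z\times Z$ over $\overline\F_q$ dominates both factors, then $C$ meets the graph of the $q^r$-Frobenius $F$ for all large $r$. So we find a point $(z,Fz)\in C$, say $z=(t_0,\ell,u_j)$. Write $F=[p^b]$ on $A$, and put $N=np^b$ and $t=Ft_0$.

In the integral model of $T\times U\times A^k$, which is smooth of relative dimension $3k$, consider the $3k$ local equations
\begin{equation}\label{system}
u_j\in\wt\ell,\qquad Nu_j\in\wt B_t,\qquad T_{u_j}\wt\ell=T_{Nu_j}\wt B_t\ \text{ in }\fa .
\end{equation}
Our point $(t,\ell,u_j)$ is a solution in the special fibre. Under the homeomorphism $t=Ft_0$, the nearby solutions in this fibre correspond to the solutions of $\varphi(z)=\psi(Fz)$ in $Z$. Since $dF=0$ and $d\varphi$ is invertible, our solution is isolated. But the scheme \eqref{system} has dimension at least one at this point. So the solution lifts to an integral solution in characteristic zero, after a finite extension of the number field. We keep the notation $(t,\ell,u_j)$ for the lift.

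\smallskip
\emph{Step 5. Verification.} In characteristic zero the differential of $[N]$ is a non-zero scalar. So \eqref{system} says that $\ell$ is tangent to $B'$ at the points $\pi(u_j)$. The map in $(b)$ reduces to \eqref{det}, and is therefore invertible.

Let $u$ be any point of $\wt\ell$ with $Nu\in\wt B_t$, and let $\bar u$ be its reduction. Apply $(*)$ at $Fz$ to the point $F\bar u$. We find that $N\bar u$ is a smooth point of the reduction of $\wt B_t$ outside the mirrors, and that $\bar u$ is not an inflection point. In particular $\pi(u)$ is a smooth point of $B'$ outside $\Delta$.

Suppose that $\pi(u)$ is a point of tangency, with primitive integral tangent vector $v\in\fa$. Let $G_1$ and $G_2$ be integral local equations of $\wt\ell$ and $\wt B_t$. Then $dG_2(Nu)=c\,dG_1(u)$ for a unit $c$. The curves $G_1=0$ and $G_2\circ[N]=0$ meet with multiplicity greater than two only if
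$$c\,\partial_v^2G_1(u)=N\,\partial_v^2G_2(Nu).$$
The right side reduces to zero. The left side does not, because $\bar u$ is not an inflection point. This proves $(a)$. \proofend

\begin{cor}\label{curves}
Every smooth projective curve $C$ over $\Qb$ is dominated by the normalization of an irreducible infinitesimally rigid cuspidal plane curve.
\end{cor}

{\bf Proof.} Take $X=C\times\PP^1$. The curve $B''$ dominates $B_t$, whose normalization $R_t$ is ample on $S$ and therefore dominates $C$. \proofend

\begin{rem}{\rm
In Corollary \ref{curves}, domination cannot be replaced by birational equivalence. An irreducible cuspidal curve of degree $d>1$ and genus $g$ with $\kappa$ cusps moves in a family of dimension at least $3d+g-1-\kappa$. Its class $2d+2g-2-\kappa$ is at least two. Rigidity thus forces $d\le g+5$, so each genus contains only finitely many rigid cuspidal curves.}
\end{rem}

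\section{Rigid branch curves for a given function field}

\begin{thm}\label{bir}
Every smooth projective surface $X$ over $\Qb$ has a smooth blow-up $S$ with a finite morphism $S\to\PP^2$ such that:
\begin{itemize}
\item the branch curve is exactly $\Delta+\Gamma$, where $\Gamma$ is irreducible, and all ramification indices along curves are at most two;
\item the singular points of $\Delta+\Gamma$ are of types $A_1,A_2,A_3,D_4$;
\item $\Delta+\Gamma$ is infinitesimally rigid.
\end{itemize}
Conversely, a complex surface with such a morphism can be defined over $\Qb$.
\end{thm}

{\bf Proof.} The converse was noted in the Introduction. The morphism will be $g_N\circ f_t$, and the parameters of $T$ will be removed by $M$ triple points of $\Gamma=g_N(B_t)$.

By a \emph{branch} we mean a point $v$ of the normalization of $\wt B_t$. We write $v$ also for its centre in $A$, and $\bar v$ for its image in $R_t$. Two branches have the same image if and only if they lie in one $W$-orbit. A branch is \emph{special} if it is a cusp or lies on a mirror. Let $\fa_v\subset\fa$ be zero if $v$ is special, and the tangent line of $v$ otherwise.

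Call a vector $\xi\in\fa$ \emph{allowed} at $v$ if it is fixed by the stabilizer of the centre of $v$. It then descends to a germ of $\Theta\lf\Delta$. Proposition \ref{family}$(iv)$ gives the following.
\begin{itemize}
\item[$(**)$] Let $v_a$ be at most six branches with distinct images, and let $\xi_a$ be allowed at $v_a$. Then there is a $\tau$ such that every motion of these branches over $\tau$, in which special branches stay special, has velocities $\dot v_a\in\xi_a+\fa_{v_a}$.
\end{itemize}

\emph{Step 1. The prescribed triples.} Let $Z$ now be the irreducible variety of tuples $z=(t,w_{jb})$, $1\le j\le M$, $1\le b\le3$. Here the $w_{jb}$ are non-special branches with distinct images, and the three directions are distinct for each $j$. Then $\dim Z=4M$. Put
$$\gamma:Z\to A^{2M},\qquad\gamma(z)=(w_{j1}-w_{j3},\,w_{j2}-w_{j3})_{j=1}^M .$$
The kernel of $d\gamma$ is identified with the space of those $\tau$ for which, for every $j$, the three values $\nu_\tau(w_{jb})$ are normal components of one vector. Each triple imposes one linear condition on $\tau$.

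If $\tau$ satisfies this condition for all triples, then $\nu_\tau$ is the normal component of a constant vector. Since $\nu_\tau$ is odd, it vanishes, and $\tau=0$. So $M$ general triples impose independent conditions. We shrink $Z$ so that $\gamma$ is \'etale.

\smallskip
\emph{Step 2. Excluding other coincidences.} Consider the following tuples of branches with distinct images, each with an expression $\beta$. Here $\sigma$ runs through the reflections of $W$.
\begin{itemize}
\item[(A)] Any branch $v$; $\beta=v$.
\item[(B)] A branch $v$ outside the mirrors that is a cusp or has a $\sigma$-invariant direction; $\beta=(1-\sigma)v$.
\item[(C)] Two branches with $\fa_{v_1}+\fa_{v_2}\ne\fa$; $\beta=v_1-v_2$.
\item[(D)] Two non-special branches; $\beta=(v_1-v_2,(1-\sigma)v_1)$.
\item[(E)] Three non-special branches with distinct directions, such that $\{\bar v_1,\bar v_2,\bar v_3\}$ is none of the sets $\{\bar w_{j1},\bar w_{j2},\bar w_{j3}\}$; $\beta=(v_1-v_3,v_2-v_3)$.
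\end{itemize}
We claim that there is a $z\in Z$ for which $\gamma(z)$ is a torsion point, while $\beta$ is not a torsion point for any tuple in the list.

Fix one of these finitely many types, and let $Z'$ be the constructible set of pairs ($z$, tuple of this type). By Raynaud's theorem \cite{Ra}, the Zariski closure of a set of torsion points of a complex abelian variety is a finite union of translates of abelian subvarieties. Apply this to the torsion points in $(\gamma,\beta)(Z')$. Torsion points are dense in $A^{2M}$, so it suffices to show that none of the resulting translates projects onto $A^{2M}$.

Suppose that one of them, $P$, does. An irreducible subvariety $Z''\subset Z'$ then dominates $P$, and hence dominates $Z$. Choose a linear section $(\mathrm{id},h)$ of the projection of the tangent space of $P$ onto $\fa^{2M}$. At a general point of $Z''$, every tangent vector $\dot z$ to $Z$ lifts to a tangent vector $(\dot z,\dot v_a)$ to $Z''$ with
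\begin{equation}\label{rel}
\beta(\dot v)=h(d\gamma(\dot z)).
\end{equation}

Leave aside for the moment the case of (B) in which $v$ is smooth and $\sigma=-1$ on $\fa_v$. In all other cases, inspection of the list shows that some tuple $\xi$ of allowed vectors has $\beta(\xi)\notin\beta(\bigoplus\fa_{v_a})$. Choose a linear form $\omega$ that kills $\beta(\bigoplus\fa_{v_a})$ but not $\beta(\xi)$. Locally on $Z''$ we can take $\omega$ to be a holomorphic function of the directions of the $v_a$ alone. Write
$$\omega\big(h(d\gamma(\dot z))\big)=\sum_{j,b}\mu_{jb}(\dot w_{jb}),\qquad\mu_{j1}+\mu_{j2}+\mu_{j3}=0 .$$
Apply \eqref{rel} to the vectors $\dot z$ with $\tau=0$. It shows that $\mu_{jb}$ kills the tangent line of $w_{jb}$. For a given $j$, the three forms are therefore all zero or all non-zero.

If they are non-zero, then the three directions of the $w_{jb}$ are functions of the directions of the $v_a$. But the $3M$ directions of the $w_{jb}$ are independent functions on $Z$. So all $\mu_{jb}$ vanish in cases (A)--(D), and in case (E) they vanish for all $j$ except possibly one, say $j=1$.

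In cases (A)--(D), realize $\xi$ by $(**)$. Then \eqref{rel} gives $\omega(\beta(\xi))=0$, a contradiction. In case (E), some $\bar v_a$ differs from all $\bar w_{1b}$. The form $\omega\circ\beta$ has three non-zero components, for the same reason as above. Use $(**)$ to move this $v_a$ transversally, with zero normal velocity at the other two branches and at the $w_{1b}$. Again \eqref{rel} fails.

In the case left aside, there are only finitely many branches $v$ for each $t$. So $\dot v=0$ when $\tau=0$, and the argument above, with arbitrary constant $\omega$, gives $h=0$. By Proposition \ref{family}$(iv)$, choose $\tau$ such that $\nu_\tau$ has a simple zero at $v$. To keep its direction, $v$ must move with a non-zero tangential velocity. Then $\beta(\dot v)=2\dot v\ne0$, contrary to \eqref{rel}. The claim is proved.

\smallskip
\emph{Step 3. The singularities.} Take $z$ as in the claim and a large $N$ with $N\gamma(z)=0$. The branch curve of $g_N\circ f_t$ is $\Delta+\Gamma$, and the ramification indices are at most two. We have $\wt\Gamma=[N]\wt B_t$.

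Let $a\in\wt\Gamma$, and consider the branches $v$ with $Nv=a$. By (A), $a$ is not a torsion point. If $\sigma\in W$ is neither the identity nor a reflection, then $1-\sigma$ is an isogeny. So the stabilizer of $a$ is trivial or is generated by one reflection. In particular $\Gamma$ avoids the nodes and triple points of $\Delta$.

If the stabilizer is trivial, the branches $v$ have distinct images. A single branch gives a smooth point or a cusp. If there are several, they are smooth with distinct directions by (C). There are at most three by (E), since the prescribed triples are disjoint. So we get $A_1$ or $D_4$.

Suppose that the stabilizer is $\{1,\sigma\}$. Then $(1-\sigma)v$ is torsion for each $v$. By (C) and (D), all the $v$ have the same image, so they form one $\sigma$-orbit. If $v$ lies on a mirror, then $g_N$ is \'etale at $\pi(v)$, and $\Gamma$ meets $\Delta$ as $B_t$ does. This gives $A_1$ or $A_3$. Otherwise, by (B), $v$ is smooth and its direction is not $\sigma$-invariant. In local coordinates at $a$ with $\pi=(x^2,y)$, its image is $y=cx+\dots$ with $c\neq0$. So $\Gamma$ is smooth and simply tangent to $\Delta$, which gives $A_3$.

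\smallskip
\emph{Step 4. Rigidity.} Take a section of $\cN_{\Delta+\Gamma}$. Subtract the global vector field with the same values at the four triple points of $\Delta$. Each line of $\Delta$ contains two of these points, so the local representatives become tangent to $\Delta$. They lift under $g_N$ to a section of $\cN_{B_t|\Delta}$, which equals some $\nu_\tau$ by Proposition \ref{family}$(iii)$.

The local representatives also lift to $A$. Let $\xi_j$ be the value of such a lift at the point $Nw_{j1}=Nw_{j2}=Nw_{j3}$. Then the three values $\nu_\tau(w_{jb})$ are the normal components of $\xi_j/N$. So $\tau$ lies in the kernel of $d\gamma$, and $\tau=0$. Hence the representatives are tangent to $\Gamma$ as well, and the section is zero. \proofend

\end{document}
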